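\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[]{A Hot Spots Theorem for the Fiedler Vector on Lattice Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite connected subgraph of $\Z^2$ without holes and let $\phi$ be any Fiedler vector of $G$. We prove that all maxima and minima of $\phi$ lie within a universal distance of the boundary of $G$. At a larger distance $d$ from the boundary, $\phi$ is at most $(1-c\lambda_2d^2)\max\phi$, which is the optimal order. No assumption is made on the shape of $G$ or on the multiplicity of $\lambda_2$. We also show that there is a universal $k_0$ such that, for the $k$-fold subdivision of any simply connected polyomino with $k\geq k_0$, the extrema are attained only on the boundary.
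\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Let $G=(V,E)$ be a finite connected graph and let $L$ be its Laplacian,
$$ (La)(v)=\sum_{w\sim v}\big(a(v)-a(w)\big).$$
An eigenvector $\phi$ for the smallest positive eigenvalue $\lambda_2$ of $L$ is called a Fiedler vector. The basic fact about its shape is the following \cite{fiedler}.

\begin{thm}[Fiedler]
For every $t\geq0$, the set $\{v\in V:\phi(v)\leq t\}$ induces a connected subgraph.
\end{thm}

If $G$ is a tree, then the extrema of $\phi$ are attained at leaves. These need not be the ends of a longest path \cite{evans}, and the question of which leaves are selected is studied in \cite{gern, LS, lef, pm1}. Lederman \& Steinerberger \cite{LS} approach it through potential theory, by writing differences of $\phi$ as the expected payoff of a random walk.

\subsection{The Problem.}
The result for trees is a discrete instance of Rauch's Hot Spots conjecture, which predicts that the first nonconstant Neumann eigenfunction of a domain has its extrema on the boundary. Lederman \& Steinerberger \cite[\S1.3]{LS} point out that the conjecture lacks a counterpart for graphs and call for a better understanding of the phenomenon there. Steinerberger \cite{stein2} later observed that, for a general notion of boundary, it seems to hold for most graphs but not for all. One would like to have a large class of graphs with a genuine interior for which it is a theorem.

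Little is known beyond tree-like graphs. Rectangular grids can be solved explicitly. Pineda Montoya, Gallego Gonz\'alez, Porras Barrera \& R\'ua Mu\~noz \cite{pm2} recently treated triangulated rectangles with nearly constant weights. For metric graphs we refer to Kennedy \& Rohleder \cite{kr}. In this paper we consider all subgraphs of the square lattice that have no holes.

\subsection{The Continuous Case.}
The Hot Spots conjecture fails for planar domains with holes \cite{burdzy1, bw}, for starlike domains in $\mathbb{R}^3$ \cite{ab} and for convex domains in high dimension \cite{dios}. Steinerberger \cite{stein1} located the extrema on convex planar domains up to a multiple of the inradius. In September 2026, OpenAI \cite{openai} proved the conjecture for smooth simply connected planar domains. This has since been extended to Lipschitz domains \cite{ban, djyz}, to H\"older domains \cite{li} and, in a non-strict form for simple eigenvalues, to rougher ones \cite{burdzy2}.

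These results concern one fixed domain. Together with convergence of eigenvectors, they can show that on finer and finer discretizations of that domain the extrema lie within $o(\mbox{diam}(G))$ of the boundary. A general lattice graph, however, may have slits, combs and corridors of width one, and it may have structure at every scale between the mesh and the diameter. There is then no reason for its Fiedler vector to be close to a continuous eigenfunction.

\section{Main Results}

\subsection{Graphs without Holes.}
A \emph{simply connected lattice graph} is a finite connected subgraph $G$ of $\Z^2$, not necessarily induced, all of whose bounded faces are unit squares. Its \emph{boundary} $\partial G$ is the set of vertices of degree at most $3$. We write $d(v,\partial G)$ for the graph distance from $v$ to this set.

\begin{theorem}\label{thm:1}
There are universal constants $c,C>0$ with the following property. If $G$ is a simply connected lattice graph, $\phi$ is any Fiedler vector of $G$ and $d(v,\partial G)\geq C$, then
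$$ \phi(v)\leq\left(1-c\,\lambda_2\, d(v,\partial G)^2\right)\max_{V}\phi .$$
In particular, every vertex at which $\phi$ attains its maximum or its minimum is within distance $C$ of $\partial G$.
\end{theorem}

The statement about the minimum follows by passing to $-\phi$. The order $\lambda_2d^2$ cannot be improved, as is shown by $\phi(i,j)=\cos(\pi(i-1/2)/m)$ on the $m\times m$ grid.

\subsection{Polyominoes.}
The boundary layer disappears as soon as the sides of $G$ are longer than a universal constant. Let $P$ be a finite union of closed unit lattice squares whose interior is connected and simply connected. Cut each square into $k\times k$ smaller ones and let $G_k(P)$ be the graph in which two small squares are adjacent if they share a side.

\begin{theorem}\label{thm:2}
There is a universal $k_0$ such that, for every such $P$ and every $k\geq k_0$, every Fiedler vector of $G_k(P)$ attains its maximum and its minimum only on $\partial G_k(P)$.
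\end{theorem}

The point is that $k_0$ does not depend on $P$, which can be arbitrarily large and complicated.

\subsection{The Method.}
Suppose that $\phi$ is almost maximal at a vertex $p$ far from the boundary. The proof has three parts.
\begin{enumerate}
\item We show that the graph has to widen at least as fast as a half-plane, from the scale of $p$ up to the scale $\lambda_2^{-1/2}$ (\S\ref{sec:growth}). This combines Fiedler's theorem and the random walk of \cite{LS} with an identity for conformal maps. It makes the lattice errors summable over all scales.
\item We construct a large family of vectors that are almost Fiedler vectors (\S\ref{sec:inner} and \S\ref{sec:null}). The starting point is taken from \cite{openai}: a theorem on reciprocals of Green functions and an identity for boundary multipliers, which builds on Rohleder's variational principle for vector fields \cite{rohleder}. Multiplied fields of small energy also appear in \cite{li}. Here the identity is applied to a function that satisfies no boundary condition, and the result is transferred back to the graph.
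\item We show that so many almost Fiedler vectors would produce a solution of the Helmholtz equation with a pole, which is impossible (\S\ref{sec:limit}).
\end{enumerate}

\subsection{An Open Problem.}
The proofs use compactness and give no values for $c$, $C$ or $k_0$. We do not know whether the extrema lie exactly on $\partial G$ for every simply connected lattice graph. In particular, we do not know whether one can take $k_0=1$.

\section{Proofs}

\subsection{Preliminaries.}\label{sec:prelim}
We argue by contradiction along a sequence of graphs with $|V|\to\infty$. The index is suppressed and we pass to subsequences freely. The symbol $o(1)$ refers to this sequence, and the constants in $\lesssim$ and $\asymp$ are uniform along it. We write $\lambda=\lambda_2$, normalize $\max\phi=1$ and put
$$ Q=1-\phi\geq0,\qquad\mbox{so that}\qquad LQ=-\lambda\phi .$$
The form $\cE(a,a')=\langle a,(L-\lambda)a'\rangle$ has exactly one negative eigenvalue, and $\cE(a):=\cE(a,a)\geq0$ if $\sum a=0$.

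\medskip
\textbf{The domain.} The \emph{cell} of a vertex is the open unit square centered at it. Let $\Omega$ be the union of the cells, of their open sides crossed by edges of $G$, and of the centers of the bounded faces. This is a simply connected polygonal domain of area $|V|$, possibly with slits. Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$; then $\delta(v)\asymp1+d(v,\partial G)$. Functions on $V$ are extended to be constant on cells.

For $F\in H^1(\Omega)$, let $\bar F(v)$ be its mean over the cell of $v$. Orient the edges in the positive coordinate directions and write $da(e)$ for the increment of $a$ along $e$. Let $\tau_e$ be the tent function on the two cells of $e$ that equals $1$ on their common side and $0$ on the two opposite sides. Then $\int\tau_e=1$, the $\tau_e$ of parallel edges add up to at most $1$, and
\begin{equation}\label{eq:avg}
d\bar F(e)=\int\tau_e\,\partial_eF,\quad \sum_e(d\bar F)^2\leq\int|\nabla F|^2,\quad \int F^2-\sum_v\bar F^2\leq\frac{1}{\pi^2}\int|\nabla F|^2 .
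\end{equation}
Consequently
\begin{equation}\label{eq:poinc}
\lambda\int_\Omega F^2\leq\left(1+\frac{\lambda}{\pi^2}\right)\int_\Omega|\nabla F|^2\qquad\mbox{if}\quad\int_\Omega F=0 .
\end{equation}
By the Szeg\H{o}--Weinberger inequality \cite{wein}, the first positive Neumann eigenvalue of $\Omega$ is at most $10.7/|V|$. By the Faber--Krahn inequality, the first Dirichlet eigenvalue is at least $18/|V|$. Hence, for large $|V|$,
\begin{equation}\label{eq:gap}
\lambda|V|\leq11\qquad\mbox{and}\qquad\lambda\int F^2\leq\frac23\int|\nabla F|^2\quad\mbox{for }F\in H^1_0(\Omega).
\end{equation}

Let $J=\sum_edQ(e)\,\tau_e\,\vec e$, where $\vec e$ is the unit vector along $e$. By (\ref{eq:avg}),
\begin{equation}\label{eq:weak}
\int_\Omega J\cdot\nabla\zeta=-\lambda\int_\Omega\phi\,\zeta\qquad\mbox{for all }\zeta\in H^1(\Omega).
\end{equation}
We also need a continuous interpolation $\tilde Q$ of $Q$. At the center, the side midpoints and the corners of a cell, take the mean of $Q$ over those cells touching that point that are connected to the given one around it. Then interpolate linearly on eight triangles. If $g(v)$ is the largest $|dQ(e)|$ within graph distance $10$ of $v$, then $|J|+|\nabla\tilde Q|+|\tilde Q-Q|\lesssim g$.

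\medskip
\textbf{Interior estimates.} Put $N=Q+\lambda\delta^2$. We have $(L-\lambda)Q=-\lambda$ and $\lambda\delta^2\lesssim1$. The Harnack inequality and the difference estimates on $\Z^2$ (see \cite{delmotte, ll}) therefore show that, if $\delta(x)$ is large, then on the disk of radius $\delta(x)/2$ about $x$
\begin{equation}\label{eq:int}
N\asymp N(x)\quad\mbox{and the $j$-th differences of $Q$ are }\lesssim_jN(x)\,\delta(x)^{-j}.
\end{equation}

We will work in conformal coordinates. There we keep the names of all functions, transform $J$ like a gradient and write $\rho$ for the density of $\lambda\,dx$. Let $\Psi$ map the unit disk $\D$ conformally onto $\Omega$, and let $\delta(\Psi(0))\geq\ell\gg1$. By Beurling's estimate (see \cite{gm}), every curve $\gamma\subset\Omega$ satisfies
\begin{equation}\label{eq:beurling}
\mbox{diam}\,\Psi^{-1}(\gamma)\lesssim\big(\mbox{diam}(\gamma)/\delta(\Psi(0))\big)^{1/2}.
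\end{equation}
Let $\beta>0$ be small. By the Koebe distortion theorem and (\ref{eq:int}), on the set where $1-|z|\gtrsim\ell^{-\beta}$ both $\delta$ and $N$ are within a factor $\ell^{O(\beta)}$ of their values at $0$. Away from the boundary $J-\nabla\tilde Q$ is bounded by second differences of $Q$. So on this set, in the coordinate $z$,
\begin{equation}\label{eq:cons}
|\tilde Q-Q|+|J-\nabla\tilde Q|\lesssim\ell^{-1+O(\beta)}N(\Psi(0)).
\end{equation}
We fix $\beta<1/4$ so small that all the exponents $O(\beta)$ in this paper are less than $1/4$. We apply (\ref{eq:beurling}) and (\ref{eq:cons}) at different scales by moving the point $\Psi(0)$.

\medskip
\textbf{The main step.} Let $p$ be a vertex and let $p^-$ be a vertex at which $\phi$ is minimal. Let $f$ map the upper half-plane $\mathbb{H}$ conformally onto $\Omega$, with $f(i)=p$ and $f(iR')=p^-$ for some $R'\geq1$. We abbreviate
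$$ \delta_r=\delta(f(ir)),\qquad N_r=N(f(ir)).$$

\begin{proposition}
There is no sequence $(G,\phi,p)$ with $\delta_1\to\infty$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $Q(p)=o(\lambda\delta_1^2)$.
\item[(b)] $Q(p)\lesssim\lambda\delta_1^2$, and there are powers of two $r_0\to\infty$ such that $\lambda\delta_{r_0}^2\to0$ and $\delta_r\asymp\delta_1r^{3/2}$ for $1\leq r\leq r_0$.
\end{enumerate}
\end{proposition}

Case (a) gives Theorem \ref{thm:1}, and case (b) is needed for the reentrant corners in Theorem \ref{thm:2}. Until the end of \S\ref{sec:limit} we assume that such a sequence exists. By (\ref{eq:int}) we have $g(p)\lesssim\lambda\delta_1$. In case (a) we even have $g(p)=o(\lambda\delta_1)$, because $Q\geq0$ and its second differences near $p$ are $O(\lambda)$.

\subsection{A Growth Lemma.}\label{sec:growth}
In this section $r,s\geq1$ are powers of two.

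\begin{lemma}\label{lem:growth}
There is a power of two $R\geq1$ such that $\lambda\delta_R^2\asymp1$, $g(p)=o(\sqrt\lambda/R)$ and, for $r\leq R$,
$$ \delta_r\gtrsim\delta_1r,\qquad N_r\asymp\lambda\delta_r^2\lesssim(r/R)^2\big(1+\log\min\{r,R/r\}\big).$$
If $r<R$, then the set $V_r$ of vertices whose cells meet $f(\{|w|\leq8r\})$ satisfies
\begin{equation}\label{eq:local}
\max_{V_r}Q\lesssim N_r,\qquad\sum_{V_r}g^2\lesssim N_r^2,\qquad\lambda|V_r|\lesssim N_r .
\end{equation}
\end{lemma}

\begin{proof}
Put $x_r=\delta_r/r\asymp|f'(ir)|$ and
$$ h(w)=\frac{f(w)-p}{w-i},\qquad S_r=|h(i)|^2+\int_{\mathbb{H}\cap\{|w|<2r\}}|h'|^2 .$$
We have $f'=h+(w-i)h'$, and $t|h'(it)|$ is controlled by the $L^2$ norm of $h'$ on the disk of radius $t/2$ about $it$. Integrating along the imaginary axis, from either end, gives for $s\leq r$
\begin{equation}\label{eq:xs}
x_s^2\lesssim(1+\log s)S_r,\qquad x_s^2+|h(is)|^2\lesssim x_r^2+(1+\log(r/s))S_r .
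\end{equation}
We will choose a large constant $C_*$ and then a small constant $\eta$. We prove by induction that, as long as $N_s\leq\eta$ for all $s\leq r$,
\begin{equation}\label{eq:ind}
N_r\leq C_*\lambda\delta_r^2\qquad\mbox{and}\qquad S_r\leq C_*x_r^2 .
\end{equation}
Assume this for all smaller radii. Doubling the radius changes $\delta_r$ and $N_r$ by bounded factors. Hence (\ref{eq:xs}) gives for $s\leq r$
\begin{equation}\label{eq:apriori}
\delta_s\gtrsim\delta_1s,\qquad \frac{N_s}{s^2}\lesssim\big(1+\log\min\{s,r/s\}\big)\frac{N_r}{r^2},
\end{equation}
with constants that depend on $C_*$. The constants in Steps 1--3 depend neither on $C_*$ nor on $\eta$. Since $\delta_s\to\infty$ uniformly, (\ref{eq:int}) shows that $N\lesssim\eta$ on the segment from $i$ to $1000ir$. As $N(p^-)\geq1$, we have $R'>1000r$.

\medskip
\textbf{Step 1: proof of (\ref{eq:local}).} Let $t\leq1$ and suppose that $Q\geq t$ on a cell meeting $f(\{|w|\leq32r\})$. By Fiedler's theorem, this cell is joined to $p^-$ by a path $\gamma$ in $G$ on which $Q\geq t$. Start a simple random walk $X_n$ at a vertex nearest to $f(100ir)$. Let $E_+$ be the event that it reaches $\partial G$ within $2\delta_r^2$ steps, without leaving $f(\{50r<|w|<200r\})$, at a cell that borders the image of the positive real axis. Define $E_-$ in the same way with the negative axis.

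Both events have probability $\gtrsim1$. Indeed, we may assume that the maps $(f(r\,\cdot)-f(ir))/\delta_r$ converge to a univalent map. Choose a curve in the annulus from $100i$ to a real point near $\pm100$ whose image under the limit has finite length, and fix a small $\sigma>0$. By the invariance principle, with probability bounded below the walk follows this image and comes within $\sigma\delta_r$ of $\partial\Omega$ in $\delta_r^2$ steps. Since $\partial\Omega$ is connected, the discrete Beurling estimate \cite{ll} shows that with probability at least $1/2$ it then reaches $\partial G$ within $\delta_r^2$ further steps and before moving a distance $\sqrt\sigma\delta_r$. By (\ref{eq:beurling}) this last piece has diameter $O(\sigma^{1/4}r)$ in $\mathbb{H}$.

A trajectory in $E_+$ and one in $E_-$ together separate the ends of $\gamma$. So either all trajectories in $E_+$ or all trajectories in $E_-$ meet $\gamma$. The expected increment of $Q(X_n)$ at a vertex $v$ is $\lambda\phi(v)/\deg(v)\leq\lambda$; this is the payoff in the game of \cite{LS}. Thus $Q(X_n)-\lambda n$ is a supermartingale. Stopping it on $\gamma$ or after $2\delta_r^2$ steps gives $t\lesssim N_r$. Since $N_r\leq\eta$ is small, $Q\lesssim N_r$ on all cells meeting $f(\{|w|\leq32r\})$.

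Now let $\zeta$ be a cutoff of bounded Dirichlet integral that equals $1$ for $|w|\leq12r$ and $0$ for $|w|\geq24r$. On the support of $\bar\zeta$ we have $LQ\leq-\lambda/2$. Testing this with $\bar\zeta^2Q$ gives $\sum(d(\bar\zeta Q))^2\lesssim N_r^2$. Testing it with $\bar\zeta^2$ then gives $\lambda\sum\bar\zeta^2\lesssim N_r$. This proves (\ref{eq:local}).

\medskip
\textbf{Step 2: $\lambda S_r\lesssim N_r/r^2$.} Let $\chi$ be a radial cutoff that equals $1$ for $|w|\leq2r$ and $0$ for $|w|\geq4r$. Let
$$ k=\mbox{Re}\,\frac1{1+w^2},\qquad\omega_1=\mbox{Im}\,(\bar h\,dh),\qquad\omega_2=\mbox{Im}\,\frac{\overline{(f-p)}\,df}{1+w^2},$$
where in this step the bar is complex conjugation. The form $\omega_2$ is bounded near $i$. The densities of $d\omega_1$ and $d\omega_2$ are $2|h'|^2$ and $2k|f'|^2$, and on the real axis $\omega_2=\omega_1+|h|^2(1+x^2)^{-1}dx$. By Stokes' theorem,
$$ 2\int\chi^2k|f'|^2=2\int\chi^2|h'|^2+\int_{\mathbb{R}}\frac{\chi^2|h|^2}{1+x^2}\,dx+\int d(\chi^2)\wedge(\omega_1-\omega_2).$$
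The first two terms on the right add up to $\gtrsim S_r$. By the Poincar\'e inequality, the last one is bounded by a multiple of
$$ r^{-2}|f(ir)-p|^2+r^{-2}\int_{|w|<4r}|f'|^2 .$$
For a large constant $\Lambda$ we bound $f(ir)-f(ir/\Lambda)$ by Koebe's theorem and $f(ir/\Lambda)-p$ by (\ref{eq:xs}); if $r\leq\Lambda$, Koebe's theorem suffices. This gives $r^{-2}|f(ir)-p|^2\leq\sigma S_r+C_\sigma x_r^2$ for any $\sigma>0$. Together with (\ref{eq:local}) we obtain
\begin{equation}\label{eq:hardy}
\lambda S_r\lesssim\Big|\int\chi^2k\rho\,\Big|+\frac{N_r}{r^2}.
\end{equation}

We write $\rho=\rho\phi+\rho Q$. By (\ref{eq:local}) the second part contributes $\lesssim\sum_{s\leq r}N_s^2/s^2$. For the first part we use that $k$ is harmonic except for a dipole at $i$, and that its normal derivative on $\mathbb{R}$ vanishes. Split $\chi^2k=\zeta_0+\zeta_1$, where $\zeta_0$ is supported in $\{|w-i|<1/2\}$ and $\zeta_1$ is smooth. By (\ref{eq:weak}),
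$$ \int\zeta_1\rho\phi=\int\tilde Q\,\Delta\zeta_1-\int(J-\nabla\tilde Q)\cdot\nabla\zeta_1 .$$
The region $1+|w|\asymp s$ contributes $\lesssim\delta_s^{-\beta/2}N_s/s^2$ to the last integral. This follows from (\ref{eq:cons}) where $\mbox{Im}\,w\geq s\delta_s^{-\beta}$, and from (\ref{eq:local}) and Cauchy--Schwarz in the remaining strip. The annulus $2r\leq|w|\leq4r$ contributes $\lesssim N_r/r^2$ to $\int\tilde Q\Delta\zeta_1$. Near $i$, the functions $Q/(\lambda\delta_1^2)$ converge with their difference quotients to a smooth function whose Laplacian is the limit of $\rho\phi/(\lambda\delta_1^2)$. By Green's formula, the rest of $\int\tilde Q\Delta\zeta_1$ and $\int\zeta_0\rho\phi$ therefore add up to $O(\delta_1g(p))+o(\lambda x_1^2)$. Altogether,
$$ \lambda S_r\lesssim\frac{N_r}{r^2}+\delta_1g(p)+o(\lambda x_1^2)+\sum_{s\leq r}\big(\delta_s^{-\beta/2}+N_s\big)\frac{N_s}{s^2}.$$
By (\ref{eq:apriori}), the sum is at most $N_r/r^2$ once $\eta$ is small and $\delta_1$ is large in terms of $C_*$. We also have $x_1^2\lesssim S_r$. In case (a), $\delta_1g(p)=o(\lambda S_r)$. In case (b), $\delta_1g(p)\lesssim\lambda x_1^2$. This is $\lesssim\lambda x_r^2\leq N_r/r^2$ if $r\leq r_0$. It is $o(\lambda S_r)$ if $r\geq r_0$, since (\ref{eq:xs}) gives $S_{r_0}\gtrsim x_1^2r_0/\log r_0$. This completes Step 2.

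\medskip
\textbf{Step 3: $N_r\lesssim\lambda\delta_r^2$.} There is a constant $C_0$ such that $N_{4s}\leq8N_s+C_0\lambda\delta_s^2$ whenever $\delta_s\geq C_0$. Otherwise (\ref{eq:int}) would give a sequence along which $\lambda\delta_s^2=o(N_s)$ and $Q(f(s\,\cdot))/N_s$ converges to a positive harmonic function $u$ on $\mathbb{H}$ with $u(4i)\geq8u(i)$. But Harnack's inequality says that $u(4i)\leq4u(i)$. Iterating, and using $N_1\lesssim\lambda\delta_1^2$, we get
$$ \frac{N_r}{r^2}\lesssim\lambda\sum_{s\leq r}(s/r)^{1/2}x_s^2\lesssim C_\Lambda\lambda x_r^2+\Lambda^{-1/4}\lambda S_r .$$
Here we used Koebe's theorem for $s\geq r/\Lambda$ and (\ref{eq:xs}) for the other terms. By Step 2 the last term can be absorbed if $\Lambda$ is large.

\medskip
Steps 2 and 3 give (\ref{eq:ind}) with a constant that does not depend on $C_*$ or $\eta$, and we take this constant as $C_*$. Let $R$ be the first radius with $N_R>\eta$. It exists because $R'>1000r$ at every stage. The bounds for $\delta_r$ and $N_r$ follow from (\ref{eq:ind}) and (\ref{eq:apriori}), and they are immediate if $R=1$. Finally $g(p)=o(\lambda x_R)$. In case (a) this holds because $x_1\lesssim x_R$. In case (b) we have $R>r_0$ and so $x_1^2=o(S_{R/2})=o(x_R^2)$. Since $\lambda x_R\asymp\sqrt\lambda/R$, the lemma follows.
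\end{proof}

\subsection{A Smooth Subdomain.}\label{sec:inner}
From now on we use the coordinate
$$z=\frac{20R+iw}{20R-iw}\in\D$$
and write $\Phi:\D\to\Omega$ for the corresponding conformal map. The vertex $p$ is the point $1-\varepsilon$, where $\varepsilon=2/(20R+1)$. We put
$$ r=|1+\varepsilon-z|,\qquad\ell=\frac{\delta_1r}{\varepsilon},\qquad\omega=\ell^{-\beta},\qquad q=r^2\Big(1+\log\min\Big\{\frac r\varepsilon,\frac3r\Big\}\Big).$$
We cut $\D$ into regions $\cA_r$ according to the dyadic size $r\in[\varepsilon,3]$ of $|1+\varepsilon-z|$. For every fixed $c>0$,
\begin{equation}\label{eq:sums}
\sum_rqr^{-2}\omega^c=o(1)\qquad\mbox{and}\qquad\sum_rqr^{c-2}\lesssim1 .
\end{equation}
By Lemma \ref{lem:growth}, at the point $1-r/4$ we have $\delta\gtrsim\ell$ and $N\asymp\lambda\delta^2\lesssim q$. In particular,
\begin{equation}\label{eq:small}
\lambda\lesssim q/\ell^2,\qquad\lambda\lesssim\varepsilon^2/\delta_1^2,\qquad g(p)=o(\sqrt\lambda\,\varepsilon).
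\end{equation}
With $W=Q+q$ we claim that, for every $m<\infty$,
\begin{equation}\label{eq:W}
\int_{\cA_r}\rho\lesssim q,\qquad\sum_{\text{cells meeting }\cA_r}\frac{g^2}{W^2}\lesssim1,\qquad\|W\|_{L^m(\cA_r)}\lesssim_mq\,r^{2/m}.
\end{equation}
For small $r$ this is (\ref{eq:local}). For $r\asymp1$ an argument is needed, since $\phi$ need not be bounded from below. Summing $L\phi=\lambda\phi$ over a superlevel set shows that $|d\phi|\leq\lambda|V|\leq11$ on every edge. So the values of $1+Q$ at neighboring vertices are comparable. Testing the equation with $1/(1+Q)$ now gives $\sum g^2/(1+Q)^2\lesssim1$. Since $Q$ is bounded near $z=0$, the function $\log(1+\tilde Q)$ is bounded in $H^1(\D)$. By Trudinger's inequality $Q$ is bounded in every $L^m(\D)$, and (\ref{eq:W}) follows. We note that $\tilde Q$ is therefore bounded in $W^{1,3/2}(\D)$ and $J$ is bounded in $L^{3/2}(\D)$.

Since $\rho\asymp1$ on $\{|z|<1/2\}$, inequality (\ref{eq:poinc}) implies
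\begin{equation}\label{eq:rho}
\int_\D\rho F^2\lesssim\int_\D|\nabla F|^2+\int_{|z|<1/2}F^2 .
\end{equation}
Taking a logarithmic cutoff for $F$, we see that every disk of small radius $\sigma$ has $\rho$-mass $\lesssim1/\log(1/\sigma)$.

We now remove a layer of thickness $r\omega$. Let
$$ \theta(z)=z\exp\big(-(\varepsilon/\delta_1)^\beta(1+\varepsilon-z)^{1-\beta}\big),\qquad D'=\theta(\D),\qquad\Omega'=\Phi(D').$$
The exponent has modulus $r\omega$ and real part $\asymp-r\omega$. Moreover $|\theta'-1|=o(1)$ and $|\theta''|\lesssim1/r$. So $\theta$ is univalent and uniformly bi-Lipschitz, and $\partial D'$ is an analytic polar graph of small slope on which $1-|z|\asymp r\omega$.

Let $\cG$ be the Dirichlet Green function of $-\Delta-\lambda$ on $\Omega'$, or equivalently of $-\Delta-\rho$ on $D'$. It exists by (\ref{eq:gap}). For boundary points $s,t$, let $K(x,s)$ and $H(s,t)$ be its inward normal derivatives in one and in both variables. A subscript $0$ denotes the same kernels for $\lambda=0$. The first part of the next lemma is due to OpenAI \cite[\S5]{openai}. The theorem there is stated for boundary points and we need interior points as well, so we recall the argument.

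\begin{lemma}\label{lem:green}
There is a continuous map $b$ from $\overline{D'}\setminus\{p\}$ to a separable real Hilbert space such that $b(0)=0$ and
$$ |b(x)-b(y)|^2=\frac{\cG(p,x)\,\cG(p,y)}{\varepsilon^2\,\cG(x,y)},$$
with $K$ and $H$ in place of $\cG$ at boundary points. Moreover $\cG\asymp\cG_0$, and hence $K\asymp K_0$ and $H\asymp H_0$.
\end{lemma}

\begin{proof}
Call a positive symmetric kernel $A$ \emph{good} if the entrywise reciprocal $1/A$ has at most one positive eigenvalue on every finite set. Let $c(x,y)$ be the hyperbolic cosine of the hyperbolic distance in $D'$. In the hyperboloid model one sees that $c$ has one positive eigenvalue and that $1/c$ is positive semidefinite. We have $2\pi\cG_0=\mbox{artanh}(1/c)$. Since the coefficients of $\mbox{artanh}$ are log-convex, $1/\mbox{artanh}\,t=1/t-\sum_{j\geq1}c_jt^{2j-1}$ with $c_j\geq0$. So the bounded kernels $\mbox{artanh}(\kappa/c)/2\pi$, which increase to $\cG_0$ as $\kappa\uparrow1$, are good.

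If $A$ is good and $t>0$, then so is $A+tA(\cdot,x_0)A(x_0,\cdot)$. Indeed, after a diagonal scaling we may assume $A(\cdot,x_0)=1$. Then $1/A=1-C$ with $C$ positive semidefinite and $|C|<1$, and entrywise
$$ \frac1{A+t}=\frac1t-\frac1{t(1+t-tC)}$$
is a constant minus a positive semidefinite kernel. Adding an atom to a measure $\mu$ changes the Neumann series $\sum_nA(\mu A)^n$ by such an update, provided it converges. We approximate a compactly supported part of $\rho$ by finitely many atoms, where (\ref{eq:gap}) ensures uniform convergence of the series, and then take monotone limits. This shows that $\cG$ is good, with $1/\cG=0$ on the diagonal.

For the quadratic form of $1/\cG$, the point mass at $p$ is a null vector outside the radical. Hence the form is nonpositive on its orthogonal complement. This says that $\cG(p,x)\cG(p,y)/\cG(x,y)$ is conditionally negative semidefinite. The property extends to the boundary by continuity, and Schoenberg's theorem \cite{schoen} gives $b$.

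For the second part we use a theorem of Frazier, Nazarov \& Verbitsky \cite[Theorem 1.1]{fnv}. Suppose that $m(x)m(y)/\cG_0(x,y)$ is a quasi-metric for some positive function $m$, and that the operator with kernel $\cG_0$ on $L^2(\rho)$ has norm less than $1$. Then $\cG\leq\cG_0\exp(C\cG_2/\cG_0)$, where $\cG_2(x,y)=\int\cG_0(x,\cdot)\cG_0(\cdot,y)\rho$ and $C$ depends only on the quasi-metric constant and on the bound for the norm. By the first part with $\lambda=0$, we can take $m=\cG_0(p,\cdot)$ and quasi-metric constant $2$. The norm is at most $2/3$. Finally, by Cranston \& McConnell \cite{cm}, the expected lifetime of conditioned Brownian motion in a planar domain is at most a universal constant times the area. This gives $\cG_2/\cG_0\lesssim\lambda|\Omega'|\leq11$. The inequality $\cG\geq\cG_0$ is clear.
\end{proof}

Next we replace $\phi$ by an exact solution of the Helmholtz equation.

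\begin{lemma}\label{lem:U}
There is $U\in C^2(\overline{\Omega'})$ with $\Delta U+\lambda U=0$ whose Euclidean gradient at $p$ is $o(\sqrt\lambda\,\varepsilon)$ and such that $\hat Q=1-U$ satisfies, in the coordinate $z$,
$$ |\hat Q-Q|+|\hat Q-\tilde Q|+r\,|\nabla\hat Q-J|\lesssim q\,\omega\qquad\mbox{on }D'.$$
\end{lemma}

\begin{proof}
Let $\phi_*(x)=\sum_v\phi(v)\psi(x-v)$, where $\psi$ is the centered tensor product B-spline of degree $7$. The derivatives of $\phi_*$ up to order $6$ are local averages of the corresponding differences of $\phi$. So $1-\phi_*$ satisfies all the stated estimates, for the same reason as (\ref{eq:cons}) and by (\ref{eq:small}). Also, $\phi_*$ satisfies the same five-point difference equation as $\phi$ at every point of $\Omega'$. By Taylor's formula and (\ref{eq:int}), $e=(\Delta+\lambda)\phi_*=O(N\delta^{-4})$.

We put $U=\phi_*+\cG e$. In the coordinate $z$ the source is $|e||\Phi'|^2\lesssim\lambda\ell^{O(\beta)}r^{-2}$. For $z\in\cA_r$ we have $\int_{\cA_{r'}}\cG_0(z,\cdot)\lesssim r'^2\min\{r/r',r'/r\}$. Lemma \ref{lem:green} now gives $|\cG e|\lesssim\lambda\ell^{O(\beta)}$. Since $\rho\lesssim(r\omega)^{-2}$ on $D'$, the gradient estimate for the Dirichlet problem at scale $r$ gives $r|\nabla\cG e|\lesssim\lambda\ell^{O(\beta)}$ as well. By (\ref{eq:small}) both are $\lesssim q\omega$, and the Euclidean gradient of $\cG e$ at $p$ is $\lesssim\lambda=o(\sqrt\lambda\,\varepsilon)$.
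\end{proof}

\subsection{Almost Fiedler Vectors.}\label{sec:null}
By Lemma \ref{lem:green} we have $|b|\lesssim1/r$ and $|\partial_\tau b|\lesssim1/r^2$ on $\partial D'$. Here $\tau$ is the positive unit tangent, and $\nu$ will be the outer normal. Extend these boundary values to be constant along radii and cut off at depth $r/10$. This gives a Lipschitz function $B$ on $\D$ with
$$ B=b\mbox{ on }\partial D',\qquad B=0\mbox{ on }\{|z|\leq2/3\},\qquad|B|\lesssim1/r,\qquad|\nabla B|\lesssim1/r^2 .$$
The functions $Y,A,Z,\alpha,\gamma,F,M,a$ defined next take values in the Hilbert space and depend linearly on $b$. Their products are inner products.

Let $X=\nabla U$ be the Euclidean gradient. Let $Y$ be the vector field on $\Omega'$ whose Cartesian components solve $\Delta Y+\lambda Y=0$ with $Y=bX$ on $\partial\Omega'$. Since $\Omega'$ is simply connected, we can write
$$ Y=\nabla A+\nabla^\perp Z,\qquad Z|_{\partial\Omega'}=0,\qquad\Delta A=-\lambda\alpha,\qquad\Delta Z=\lambda\gamma ,$$
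with $A,Z\in H^2(\Omega')$. Put $F=A+B\hat Q$ on $D'$. The tangential part of the boundary condition reads $\partial_\tau A+\partial_\nu Z=b\,\partial_\tau U$, that is,
\begin{equation}\label{eq:tang}
\partial_\tau F=\hat Q\,\partial_\tau b-\partial_\nu Z\qquad\mbox{on }\partial D'.
\end{equation}
We extend $F$ to $\D\setminus D'$ so that it is constant along radii, and define
$$ M=F-B,\qquad a=\bar F-\bar BQ=\bar B\phi+\bar M,\qquad\Gamma=\int_{D'}\rho\,\big(|\gamma|^2+|\alpha-A|^2\big).$$
The additive constant in $A$ is chosen so that $\sum_Va=0$. Hence $\cE(a)\geq0$.

\begin{lemma}\label{lem:null}
We have $\cE(a)\to0$ and $\Gamma\to0$. Moreover $\|F\|_{H^1(\D)}\lesssim1$, $\lambda\sum|a|\lesssim1$ and $\|\partial_\nu Z\|_{H^{-1/2}(\partial D')}\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the multiplier identity.} This step takes place in Euclidean coordinates. The Dirichlet-to-Neumann map $\mathcal{N}$ of $\Delta+\lambda$ on $\Omega'$ is given by the Douglas formula
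$$ \langle\mathcal{N}u,v\rangle=\frac12\iint H(s,t)\,(u(s)-u(t))(v(s)-v(t))+\int uv\,\mathcal{N}1 .$$
The components of $X$ solve the Helmholtz equation. As in \cite{openai}, it follows that
\begin{align*}
\int_{\Omega'}\big(|\nabla Y|^2-\lambda|Y|^2\big)-\int_{\partial\Omega'}|b|^2X\cdot\partial_\nu X&=\frac12\iint H(s,t)|b(s)-b(t)|^2X(s)\cdot X(t)\\
&=\frac1{2\varepsilon^2}\Big|\int K(p,s)X(s)\,ds\Big|^2=\frac{|X(p)|^2}{2\varepsilon^2}.
\end{align*}
This is $o(\lambda)$ by Lemma \ref{lem:U}. The integral of $|\diver Y|^2+|\curl Y|^2-|\nabla Y|^2$ equals $\int_{\partial\Omega'}|b|^2\det(X,\partial_\tau X)$. Also
$$ X\cdot\partial_\nu X+\det(X,\partial_\tau X)=(\diver X)\,X\cdot\nu+(\curl X)\,X\cdot\tau=-\lambda U\partial_\nu U .$$
Dividing by $\lambda$, and using that $\nabla A$ and $\nabla^\perp Z$ are orthogonal, we obtain
$$ \int_{\Omega'}\big(\lambda|\alpha|^2+\lambda|\gamma|^2-|\nabla A|^2-|\nabla Z|^2\big)+\int_{\partial\Omega'}|b|^2U\partial_\nu U=o(1).$$
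By (\ref{eq:gap}), $\int|\nabla Z|^2\leq\frac23\lambda\int|\gamma|^2$. Since $\partial_\nu A=b\,\partial_\nu U$, we have $\int|\nabla A|^2=\lambda\int\alpha A+\int_{\partial\Omega'}Ab\,\partial_\nu U$. Therefore
\begin{equation}\label{eq:T}
\frac\Gamma3+T\leq o(1),\quad\mbox{where}\quad T=\int_{\Omega'}\big(|\nabla A|^2-\lambda|A|^2\big)+\int_{\partial\Omega'}\big(|b|^2U-2bA\big)\partial_\nu U .
\end{equation}
We substitute $A=BU+M$ and apply the divergence theorem to the field $(|B|^2U+2BM)\nabla U$. The result is conformally invariant, and in the coordinate $z$ it reads
\begin{equation}\label{eq:T2}
T=\int_{D'}\Big(|\nabla F-\hat Q\nabla B|^2+2M\,\nabla B\cdot\nabla\hat Q-\rho|M|^2\Big).
\end{equation}

\medskip
\textbf{Step 2: bounds for $F$.} We claim that
\begin{equation}\label{eq:F}
\int_{\D\setminus D'}|\nabla F|^2=o(1)(1+\Gamma)\qquad\mbox{and}\qquad\|F\|_{H^1(\D)}^2\lesssim1+\Gamma .
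\end{equation}
The first integral is $\lesssim\int_{\partial D'}r\omega|\partial_\tau F|^2$, and we use (\ref{eq:tang}). The function $\hat Q\,\partial_\tau b$ is bounded in $L^2(\partial D')$. This follows from $|\hat Q|\lesssim q$ for small $r$ and from the trace theorem for $W^{1,3/2}$ for $r\asymp1$. For the other term,
$$ |\partial_\nu Z(s)|^2=\Big|\int K_0(\cdot,s)\rho\gamma\Big|^2\leq\int K_0(\cdot,s)\rho\ \int K_0(\cdot,s)\rho|\gamma|^2 .$$
Let $t$ be the value of $r\omega$ at $s$. We have $K_0(z,s)\lesssim1/|z-s|$, and by Koebe's theorem $\rho\asymp\rho(s)$ on $D'\cap\{|z-s|\leq t\}$. Hence
$$ t\int K_0(\cdot,s)\rho\lesssim\sum_{j\geq0}2^{-j}\int_{|z-s|\leq2^jt}\rho=o(1)$$
uniformly in $s$, by the remark after (\ref{eq:rho}). Since $\int K_0(z,s)\,ds=1$, we get $\int r\omega|\partial_\nu Z|^2=o(1)\Gamma$. This proves the first claim.

Pairing $\partial_\nu Z$ with a boundary function gives the integral of $\rho\gamma$ against its harmonic extension. So (\ref{eq:rho}) shows that $\|\partial_\nu Z\|_{H^{-1/2}}\lesssim\sqrt\Gamma$. If $c_F$ is the mean of $F$ on $\partial D'$, then $\|F-c_F\|_{H^{1/2}(\partial D')}\lesssim1+\sqrt\Gamma$ by (\ref{eq:tang}). In $D'$,
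$$ \Delta F+\rho F=\rho(A-\alpha)+\diver(\hat Q\nabla B)+\nabla B\cdot\nabla\hat Q+\rho B .$$
The first term on the right has norm $\lesssim\sqrt\Gamma$ in $H^{-1}(D')$. By (\ref{eq:W}) and Lemma \ref{lem:U}, on $\cA_r\cap D'$ we have $\|\hat Q\nabla B\|_{L^2}\lesssim q/r$ and $\|\nabla B\cdot\nabla\hat Q\|_{L^{3/2}}\lesssim qr^{-5/3}$. Also $\rho\lesssim q(1-|z|)^{-2}$ on $\cA_r$, so Cauchy--Schwarz and Hardy's inequality give $\int_{\cA_r}\rho|B||\zeta|\lesssim(q/r)\|\nabla\zeta\|_{L^2}$ for $\zeta\in H_0^1$. By (\ref{eq:sums}) the last three terms are bounded in $H^{-1}(D')$.

Let $P$ solve $\Delta P+\rho P=0$ in $D'$, with $P=1$ outside $D'$. Then $P\geq1$ and $\|P\|_{H^1}\lesssim1$. By (\ref{eq:gap}) and the first claim, $\|F-c_FP\|_{H^1(\D)}\lesssim1+\sqrt\Gamma$. The condition $\sum a=0$ says that $\int\rho F=\int\rho BQ$. We have $\int\rho|B|Q\lesssim1$, by (\ref{eq:local}) for small $r$ and because $\int\rho Q=\lambda|V|$. Since $\int\rho P\gtrsim1$, it follows that $|c_F|\lesssim1+\sqrt\Gamma$. This proves (\ref{eq:F}).

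\medskip
\textbf{Step 3: back to the graph.} Let a subscript $e$ denote the mean over the two ends of an edge. Expanding $a=\bar B\phi+\bar M$ and using $L\phi=\lambda\phi$ gives the exact formula
\begin{equation}\label{eq:disc}
\cE(a)=\sum_e|d\bar F-Q_e\,d\bar B|^2+2\sum_e\bar M_e\,d\bar B\,dQ-\lambda\sum_v|\bar M|^2-\frac14\sum_e|d\bar B|^2(dQ)^2 .
\end{equation}
We drop the last sum and compare the other three with the terms of (\ref{eq:T2}).

By (\ref{eq:beurling}), a cell meeting $\cA_r$ has area $m_v\lesssim r^2/\ell$ in $\D$. By (\ref{eq:W}), $W(v)m_v^{1/4}\lesssim qr^{1/2}$. So $W(v)$ times the $L^2$ norm of $\nabla B$ on the cell is $\lesssim(q/r)\ell^{-1/4}$, and the second bound in (\ref{eq:W}) gives
\begin{equation}\label{eq:gB}
\|g\nabla B\|_{L^2(\cA_r)}\lesssim(q/r)\,\ell^{-1/4}.
\end{equation}
We also note that $\cA_r\setminus D'$ has area $\lesssim r^2\omega$.

By (\ref{eq:avg}), the square root of the first sum in (\ref{eq:disc}) is at most
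$$\|\nabla F-Q\nabla B\|_{L^2(\D)}+\|g\nabla B\|_{L^2(\D)}.$$
We have $\|Q\nabla B\|_{L^2(\cA_r\setminus D')}\lesssim(q/r)\omega^{1/4}$. By Lemma \ref{lem:U}, (\ref{eq:sums}) and (\ref{eq:F}), the first sum is thus at most $\int_{D'}|\nabla F-\hat Q\nabla B|^2+o(1)(1+\Gamma)$.

The second sum is $\sum_edQ(e)\int\tau_e\bar M_e\,\partial_eB$. If we replace $\bar M_e$ by $M$, it becomes $\int_\D M\,\nabla B\cdot J$. By (\ref{eq:F}) and the Sobolev inequality,
$$ \|\nabla M\|_{L^2(\cA_r)}+r^{-1/4}\|M\|_{L^8(\cA_r)}\lesssim(1+\sqrt\Gamma)/r .$$
By the Poincar\'e inequality on pairs of adjacent cells and (\ref{eq:gB}), the replacement costs $\lesssim(1+\sqrt\Gamma)qr^{-2}\ell^{-1/4}$ on $\cA_r$. Replacing $J$ by $\nabla\hat Q$ on $\cA_r\cap D'$ costs $\lesssim(1+\sqrt\Gamma)qr^{-2}\omega$. The integral over $\cA_r\setminus D'$ is
$$ \lesssim\|M\|_{L^8}\,\|\nabla B\|_{L^\infty}\,\|W\|_{L^8}\,\|J/W\|_{L^2}\,(r^2\omega)^{1/4}\lesssim(1+\sqrt\Gamma)\,qr^{-2}\omega^{1/4}.$$
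By (\ref{eq:sums}) these errors add up to $o(1)(1+\Gamma)$.

Finally, (\ref{eq:avg}) gives $\lambda\sum|\bar M|^2\geq\int_{D'}\rho|M|^2-\lambda\int_\D|\nabla M|^2$. The last term is $\lesssim\lambda(\varepsilon^{-2}+\Gamma)=o(1)(1+\Gamma)$ by (\ref{eq:small}).

We have shown that $\cE(a)\leq T+o(1)(1+\Gamma)$. By (\ref{eq:T}), $\cE(a)+\Gamma/3\leq o(1)(1+\Gamma)$. Both terms on the left are nonnegative, so both tend to $0$. The remaining assertions follow from Step 2.
\end{proof}

\subsection{Proof of the Proposition.}\label{sec:limit}
We now pass to the limit. The maps $\sqrt\lambda(\Phi-\Phi(0))$ converge to a univalent map $\Phi_\infty$, and $\rho\to\rho_\infty=|\Phi_\infty'|^2$ locally uniformly. The functions $\tilde Q$ and $\tilde Q\circ\theta$ converge locally uniformly and weakly in $W^{1,3/2}(\D)$ to a function $Q_\infty$ with $\log(1+Q_\infty)\in H^1(\D)$. Moreover $J\to\nabla Q_\infty$ weakly in $L^{3/2}(\D)$, and $\hat Q\circ\theta$ converges to the trace of $Q_\infty$ in $L^2(\partial\D)$.

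Given a bounded sequence of vectors $\xi$ in the Hilbert space, a superscript $\xi$ denotes the inner product with $\xi$. By Lemma \ref{lem:null} and elliptic regularity, a subsequence of $A^\xi$ converges locally uniformly in $\D$ to a solution $A^\xi_\infty$ of $\Delta u+\rho_\infty u=0$. On $\{|z|\leq1/2\}$ we have $a^\xi=\bar A^\xi$, so there $a^\xi$ has bounded energy and converges uniformly to $A_\infty^\xi$. The next lemma adapts the classical nodal argument for bounding multiplicities \cite{cheng} to almost eigenvectors.

\begin{lemma}\label{lem:jet}
If $A^\xi_\infty$ and its gradient vanish at $0$, then $A^\xi_\infty\equiv0$.
\end{lemma}

\begin{proof}
We drop the superscript and suppose that $A_\infty\not\equiv0$. A small disk about $0$ is then cut by nodal arcs into at least four sectors of alternating sign. Let $\Sigma_1,\dots,\Sigma_4$ be consecutive ones. Fix a small $\sigma>0$ and delete the vertices with $|z|<\sigma$. Each compact part of $\Sigma_j\cap\{|z|>\sigma\}$ eventually lies in a single component $V_j$ of $\{a>0\}$ or of $\{a<0\}$ in the remaining graph. By planarity we cannot have both $V_1=V_3$ and $V_2=V_4$. After relabeling and changing the sign, we may assume that $V_1\neq V_3$ and that $a>0$ on both.

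Let $\chi$ be a cutoff of bounded energy that vanishes for $|z|\leq2\sigma$ and equals $1$ for $|z|\geq3\sigma$. For $j=1,3$ put $a_j=\chi a\mathbf{1}_{V_j}$. Then $\cE(a_1,a_3)=0$, and an edge by edge comparison gives
$$ \cE(a_j)\leq\cE(a,\chi a_j)+\sum_{v\sim w}|a(v)a(w)|\,(\chi(v)-\chi(w))^2 .$$
The last sum is $O(\sigma^4)+o(1)$. We have $\cE(a,1)=0$, $\lambda\sum|a|\lesssim1$ and $\lambda|V|\gtrsim1$. So the Cauchy--Schwarz inequality for $\cE$ on vectors of mean zero gives
$$ |\cE(a,\chi a_j)|^2\leq\cE(a)\big(\cE(\chi a_j)+O(1)\big)=o(1)\big(\cE(a_j)+O(1)\big).$$
Hence $\cE(a_j)\leq O(\sigma^4)+o(1)$.

Let $\zeta_1,\zeta_3\geq0$ be smooth bumps with small disjoint supports, independent of $\sigma$, such that $\zeta_j$ is centered on the nodal arc between $\Sigma_j$ and $\Sigma_{j+1}$. Near the support of $\zeta_1$, the vector $a_1$ converges uniformly to the positive part of $A_\infty$, and $a_3$ converges to $0$. Therefore
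$$ \cE(a_1,\zeta_1)\to-\int A_\infty^+\,(\Delta+\rho_\infty)\zeta_1=-\int_{\text{arc}}|\nabla A_\infty|\,\zeta_1<0,\qquad\cE(a_3,\zeta_1)\to0 .$$
The same holds with $1$ and $3$ exchanged. Also $\cE(\zeta_j)=O(1)$ and $\cE(\zeta_1,\zeta_3)=0$. We choose first $t>0$ and then $\sigma$ small. Then $\cE$ is eventually negative definite on the span of $a_1+t\zeta_1$ and $a_3+t\zeta_3$. But $\cE$ has only one negative eigenvalue.
\end{proof}

Let $S$ be the set of points of $\partial\D\setminus\{1\}$ in no neighborhood of which the trace of $Q_\infty$ is almost everywhere constant.

\begin{lemma}\label{lem:S}
The set $S$ is infinite.
\end{lemma}

\begin{proof}
Otherwise the trace is piecewise constant. Functions in $H^{1/2}$ have no jumps, so $\phi_\infty=1-Q_\infty$ has a constant trace $c_0$. Passing to the limit in $U=\int K(\cdot,s)U(s)\,ds$ gives $\phi_\infty=c_0\lim P$, where $P\geq1$ is as above. On the other hand $\sup\phi_\infty=1$. This follows from $Q(p)\to0$ if $\varepsilon$ stays bounded below, and from Lemma \ref{lem:growth} if $\varepsilon\to0$. Thus $\phi_\infty\geq c_0>0$.

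The function $u=(\log(1+\tilde Q)-\log(2-c_0))^+$ has bounded energy and tends to $0$ in $L^2(\D)$. It is bounded below on the subgraph induced by $\{\phi\leq0\}$, which is connected by Fiedler's theorem. We apply the one-dimensional inequality $\sup u^2\lesssim\|u\|_2^2+\|u\|_2\|u'\|_2$ on parallel chords meeting this subgraph and integrate. It follows that the diameter of the subgraph in $\D$ tends to $0$, so we may assume that it converges to a point.

If $\zeta\geq0$ is smooth on $\overline\D$ and vanishes near this point, then (\ref{eq:weak}) gives $\int\nabla\phi_\infty\cdot\nabla\zeta\geq0$. So near any other point of $\partial\D$, the even reflection of $\phi_\infty-c_0$ across the circle is nonnegative and superharmonic. It is not identically zero, since $\Delta\phi_\infty=-\rho_\infty\phi_\infty<0$. It is therefore locally bounded below by a positive constant, although its trace vanishes. This is a contradiction.
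\end{proof}

\begin{lemma}\label{lem:poles}
Let $k_1,k_2,\dots$ be positive solutions of $\Delta k+k=0$ on a planar disk, no two of which are proportional. Then the functions $1/k_j$ span a space of infinite dimension.
\end{lemma}

\begin{proof}
The functions $u=1/k_j$ solve the homogeneous quadratic equation
$$2\nabla u\cdot\nabla u-u\Delta u+u^2=0.$$
Suppose that their complex span has finite dimension. The solutions in this span form a projective algebraic set. It is infinite, so it has positive dimension and meets every hyperplane. Hence there is a complex-valued real-analytic solution $u\not\equiv0$ that vanishes at the center of the disk.

Extend $u$ holomorphically in $z_1=x+iy$ and $z_2=x-iy$. Then $k=1/u$ is a meromorphic solution of $4\partial_1\partial_2k+k=0$ with a nonempty set of poles. Near a generic pole this set is a smooth curve $\{\psi=0\}$ along which $k$ has a pole of some order $n\geq1$. The most singular term of the equation gives $\partial_1\psi\,\partial_2\psi=0$ on the curve. So after a translation and a relabeling the curve is $\{z_1=0\}$. Writing $k=\sum_{j\geq-n}c_j(z_2)z_1^j$, we find $c_j=-4(j+1)c_{j+1}'$. Thus $c_{-1}=0$, then $c_{-2}=0$, and so on down to $c_{-n}=0$. This is a contradiction.
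\end{proof}

\begin{proof}[Proof of the Proposition]
Let $\xi$ be a bounded sequence. Along a subsequence, $F^\xi\circ\theta$ converges weakly in $H^1(\D)$ to a function $F_\infty$, and $B^\xi\circ\theta$ converges with locally uniform Lipschitz bounds on $\overline\D\setminus\{1\}$ to a function $m$. By (\ref{eq:tang}) and Lemma \ref{lem:null},
$$ \partial_\tau F_\infty=Q_\infty\,\partial_\tau m\qquad\mbox{on }\partial\D\setminus\{1\}.$$
If $A^\xi_\infty\equiv0$, then $F_\infty=mQ_\infty$. The equation then shows that the trace of $Q_\infty$ is locally constant wherever $m\neq0$. So $m$ vanishes on $S$.

By Lemma \ref{lem:jet}, any four bounded sequences have, along a subsequence, a nontrivial linear combination $\xi$ with $A_\infty^\xi\equiv0$. We apply this to sequences $b(z)$ with fixed $|z|<1/2$, which are bounded by Lemma \ref{lem:green}. It follows that for finitely many such $z$ and finitely many $s\in S$, every limit of the matrix $\langle b(\theta(s)),b(z)\rangle$ has rank at most $3$. Therefore every limit of the matrix
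$$ |b(\theta(s))-b(z)|^2=\frac{K(p,\theta(s))}{\varepsilon K(0,\theta(s))}\cdot\frac{\cG(p,z)}{\varepsilon}\cdot\frac{K(0,\theta(s))}{K(z,\theta(s))}$$
has rank at most $5$. The first factor on the right depends only on $s$ and the second only on $z$. For fixed $s\neq1$ and $z$, both stay bounded above and below.

By Lemma \ref{lem:S} we can choose distinct points $s_1,s_2,\ldots\in S$. Along a subsequence, $K(\cdot,\theta(s_j))/K(0,\theta(s_j))$ converges for each $j$ to a positive solution $k_j$ of $\Delta k+\rho_\infty k=0$ in $\D$. By Lemma \ref{lem:green}, $k_j$ is comparable to the Poisson kernel with pole $s_j$. So no two of these analytic functions are proportional on any open set. On $\{|z|<1/2\}$ the functions $1/k_j$ span a space of dimension at most $5$. After composition with $\Phi_\infty^{-1}$, this contradicts Lemma \ref{lem:poles}.
\end{proof}

\subsection{Proof of Theorem 1.}
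\begin{proof}
If the statement fails for $C=n$ and $c=1/n$ for every $n$, then there is a sequence $(G,\phi,p)$ with $\delta(p)\to\infty$ and $Q(p)=o(\lambda\delta(p)^2)$. This is excluded by case (a) of the Proposition.
\end{proof}

\subsection{Proof of Theorem 2.}
\begin{proof}
The graph $G_k(P)$ is a simply connected lattice graph, and $\Omega$ is a translate of the interior of $kP$. Suppose that $k\to\infty$ and that $Q(p_0)=0$ at a vertex $p_0$ of degree $4$. By Theorem \ref{thm:1}, $p_0$ is at bounded distance from the boundary. Along a subsequence, the graphs seen from $p_0$ agree on larger and larger balls with a lattice half-plane, quadrant or three-quarter plane. These three graphs satisfy volume doubling and the Poincar\'e inequality, and hence the parabolic Harnack inequality \cite{delmotte}.

Consider such a ball of radius $s$, with $\lambda s^2$ small. Add to $Q$ the solution of $(L-\lambda)u=\lambda$ that vanishes outside the ball, which satisfies $0\leq u\lesssim\lambda s^2$. Then $e^{-\lambda t}(Q+u)$ is a nonnegative solution of the heat equation in the ball, and the Harnack inequality gives
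\begin{equation}\label{eq:quadr}
Q(v)\lesssim\lambda\,d(v,p_0)^2 .
\end{equation}

\textbf{Half-plane and quadrant.} Here $Q/\lambda$ converges to a function $u\geq0$ of at most quadratic growth with $Lu=-1$ and $u(p_0)=0$. Choose coordinates in which the vertices have half-integer entries and the boundary lines are $y=0$ and, for the quadrant, $x=0$. Even reflection extends $u$ to a solution on the whole lattice. By Liouville's theorem it is a quadratic polynomial.

In the half-plane $u=c_2y^2+u_1(x)$, and Theorem \ref{thm:1} forces $c_2>0$. In the quadrant $u=c_1x^2+c_2y^2+c_3$ with $c_1+c_2=1/2$, so by symmetry we may again assume $c_2>0$. In both cases the minimum is attained only on the row $y=1/2$. Its vertices have degree at most $3$, which is a contradiction.

\textbf{Three-quarter plane.} Now $p_0$ is at bounded distance from a reentrant corner. Within distance $k/2$ of the corner, $\Omega$ is a sector of angle $3\pi/2$. Since $\lambda k^2\leq11$, (\ref{eq:quadr}) holds up to a distance comparable to $k$, and $p^-$ is at distance $\gtrsim k$ from the corner.

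Choose a vertex $p$ on the bisector with $\delta_1=\delta(p)\to\infty$ and $\delta_1=o(k)$. Then $Q(p)\lesssim\lambda\delta_1^2=o(1)$. After rescaling by $\delta_1$ about the corner, $\Omega$ converges in the sense of Carath\'eodory to the infinite sector, and $p^-$ converges to its prime end at infinity. So the rescaled maps $f$ converge to a rotation of $w^{3/2}$, and $\delta_r/\delta_1\to r^{3/2}$ for every fixed $r$. If $r_0\to\infty$ slowly enough, we are in case (b) of the Proposition. This contradiction completes the proof for the maximum, and the minimum is treated by passing to $-\phi$.
\end{proof}

\end{document}
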